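\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\B{\mathfrak{B}}
\def\M{\mathcal{M}}
\def\W{\mathfrak{W}}
\def\m{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Height gap and isotriviality]{An elementary proof of the height gap and of isotriviality over complex function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Zhang showed that the canonical height of an endomorphism of projective space over a complex function field takes no small positive values at rational points, and that the endomorphism is birationally isotrivial when its rational points of height zero are Zariski dense. We give a short algebraic proof of this theorem, based on linear algebra and the projection formula. It uses neither cycle spaces nor complex dynamics, and it yields a linear conjugacy in every dimension.
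\end{abstract}

\maketitle

\section{Introduction}
Let $\B$ be a smooth complex projective variety of dimension $b\geq1$, let $K:=\C(\B)$, and let $f:\P^k_K\to\P^k_K$ be a morphism given by forms of degree $d\geq2$, where $k\ge1$. Fix any dense Zariski open set $\Lambda\subset\B$ over which $f$ extends to a family $(f_t)_{t\in\Lambda}$ of endomorphisms of $\P^k_\C$.

The map $f$ is called {\em isotrivial} when all the $f_t$ lie in one conjugacy class under $\mathrm{PGL}_{k+1}(\C)$, and {\em birationally isotrivial} when they lie in one conjugacy class under birational maps. A point is called {\em stable} when the canonical height $\hat h_f$, recalled in Section \ref{section height}, vanishes at it.

Our aim is a simple proof of the following theorem. Except for its last sentence, it is Theorem 1.1 of Y. Zhang \cite{YZhang}.

\begin{thm}\label{theorem}
Let $K$ and $f$ be as above.
\begin{enumerate}
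\item There is $\varepsilon>0$ such that every $x\in\P^k(K)$ with $\hat h_f(x)<\varepsilon$ is stable.
\item Suppose that the stable points of $\P^k(K)$ are Zariski dense. Then $f$ is birationally isotrivial. In fact $f$ is isotrivial, and an element of $\mathrm{PGL}_{k+1}(K)$ conjugates it to a map defined over $\C$.
\end{enumerate}
\end{thm}

\begin{rem}\normalfont
The proof also covers an endomorphism $f$ of any projective $K$-variety $X$ such that $f^*L\cong L^{\otimes d}$, with $L$ ample and $d\geq2$. By \cite[Corollary 2.2]{Fakhruddin}, a power of $L$ embeds $X$ in some $\P^k_K$ to which $f$ extends as an endomorphism. The gap follows by restriction. If the stable $K$-points are dense in $X$, then Steps 1 and 2 of Section \ref{section proof} show that $(X,f)$ is birationally conjugate over $K$ to a system defined over $\C$.
\end{rem}

The idea for (2) is to record a stable point $x$ by its values $x(t_1),\dots,x(t_m)$ at finitely many parameters. These values determine $x$, and $f$ acts on them by the product $f_{t_1}\times\dots\times f_{t_m}$, which is a polarized endomorphism defined over $\C$. By the projection formula, a periodic subvariety of such a map cannot move. This forces the interpolation map, which recovers $x$ from its values, to be birational.

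In comparison, the proof in \cite{YZhang} bounds degrees of graphs by an intersection inequality of N.-B. Dang \cite{Dang}, and parameterizes the graphs by Hilbert schemes and cycle spaces. It obtains birationality from limits of cycles and the Zariski density of repelling periodic points \cite{BriendDuval}. None of these tools is needed here. Nor do we need the theorem of S. Cantat and J. Xie \cite{CantatXie}, which is used in \cite{YZhang} to pass from birational isotriviality to isotriviality when $k=2$.

The two parts combine into a Northcott property.

\begin{cor}\label{corollary}
Suppose that $f$ is not isotrivial. For small $\varepsilon>0$, the Zariski closure of $\{x\in\P^k(K)\mid \hat h_f(x)<\varepsilon\}$ is a proper subset of $\P^k_K$. If $X$ is one of its irreducible components and $f^l(X)=X$ with $l\geq1$, then $(X,f^l)$ is birationally conjugate over $K$ to a system defined over $\C$.
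\end{cor}

Let us recall the earlier work. For $k=1$, the gap and the finiteness of the set of stable $K$-points of a non-isotrivial map are due to R. Benedetto \cite{Benedetto} for polynomials and to M. Baker \cite{Baker} for rational maps. L. DeMarco \cite{DeMarco} gave a complex analytic proof. In higher dimension, Z. Chatzidakis and E. Hrushovski \cite{CH1,CH2} proved descent theorems by the model theory of difference fields. T. Gauthier and G. Vigny \cite{GV} described the stable points of polarized endomorphisms by pluripotential theory, and their Theorem A is stated in terms of isotriviality. The contribution of this note is thus the proof rather than the statements.

Several ideas are borrowed. That points of bounded height form algebraic families goes back to S. Lang and A. N\'eron \cite{LangNeron}. Deducing the gap from Noetherianity is the idea of \cite{YZhang}, and we only carry it out in a vector space. As in \cite{YZhang}, we prove (2) by showing that an evaluation map is birational. Descending a system by showing that an equivalence relation is defined over the constants appears in \cite[Section 1]{CH1}, where it rests on orthogonality to the fixed field. We use Proposition \ref{rigidity} instead, a variant of the familiar computation showing that a periodic subvariety has canonical height zero \cite{SZhang}.

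\section{Canonical height and coordinates}\label{section height}

We write line bundles additively. Heights are taken with respect to an ample line bundle $\M$ on $\B$. Replacing $\M$ by a multiple only rescales them, so we assume that $\M$ is very ample.

Write a point $x\in\P^k(K)$ as $[w_0:\dots:w_k]$ with one coordinate equal to $1$. Let $D$ be the least effective divisor that is at least the polar divisor of each $w_i$. The Weil height of $x$ is $h(x):=D\cdot\M^{b-1}$. The canonical height \cite{CallSilverman} is $\hat h_f:=\lim_n d^{-n}h\circ f^n$. It is the unique function such that, for some constant $c$,
\begin{equation}\label{height}
\hat h_f\circ f=d\,\hat h_f\qquad\text{and}\qquad|\hat h_f-h|\leq c .
\end{equation}
In particular it agrees with the function defined through models in \cite{YZhang}.

Fix an integer $N\geq c+1$, and consider the finite-dimensional complex vector space
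$$V:=H^0(\B,N\M)^{k+1}.$$
Dividing by a fixed nonzero section, we also regard $V$ as a subspace of $K^{k+1}$. Each nonzero $u\in V$ defines a point $[u]\in\P^k(K)$, and we write $[V]$ for the set of these points.

\begin{prop}\label{coordinates}
Let $x\in\P^k(K)$. If $\hat h_f(x)\leq1$, then $x\in[V]$. If $f^n(x)\in[V]$ for all $n\geq0$, then $x$ is stable.
\end{prop}

\begin{proof}
Let $w$ and $D$ be as above. A general linear projection gives a finite morphism $p:\B\to\P^b_\C$ with $p^*\O(1)=\M$. If $\hat h_f(x)\leq1$, the divisor $p_*D$ has degree $h(x)\leq N$, so its equation divides a nonzero form of degree $N$. This form pulls back to a section $s$ of $N\M$ with $\mathrm{div}(s)\geq p^*p_*D\geq D$. Then $sw\in V$ and $x=[sw]$.

If $u\in V$ and $u_i\neq0$, the poles of $u/u_i$ are bounded by $\mathrm{div}(u_i)$. Thus $h$ is bounded on $[V]$. If the orbit of $x$ lies in $[V]$, then $d^n\hat h_f(x)$ is bounded by \eqref{height}, so $\hat h_f(x)=0$.
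\end{proof}

\section{Preliminaries on interpolation and invariant subvarieties}\label{section preliminaries}

All topological terms refer to the Zariski topology, and closed sets carry their reduced structure. For a complex projective variety $P$, we call {\em constant} the points of $P(\C)\subset P(K)$, and also the sets $Y_K\subset P_K$ with $Y\subset P$ closed. If a subset of $P(\C)$ has closure $Y$ in $P$, then it has closure $Y_K$ in $P_K$, as one sees by expanding equations in a $\C$-basis of $K$. Hence the constant points of a constant closed set are dense in it, and its irreducible components are constant.

Say that $t_1,\dots,t_m\in\B(\C)$ are {\em interpolation nodes} if no nonzero section of $2N\M$ vanishes at all of them. As $H^0(\B,2N\M)$ has finite dimension, such nodes can be found in any dense subset of $\B(\C)$. Given the nodes, put
$$P:=(\P^k_\C)^m,\qquad V^\circ:=\{u\in V\mid u(t_i)\neq0\text{ for all }i\}.$$
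A point $x=[u]$ with $u\in V^\circ$ is a rational map $\B\dashrightarrow\P^k_\C$ that is regular at the nodes. So we can define
$$\rho:[V^\circ]\to P(\C),\qquad\rho(x):=(x(t_1),\dots,x(t_m)).$$
The first proposition says that $x$ can be recovered algebraically from $\rho(x)$.

\begin{prop}\label{interpolation}
The map $\rho$ is injective. Moreover, let $\Sigma\subset[V^\circ]$ and let $Z\subset P$ be the closure of $\rho(\Sigma)$. There are a dense open set $\Omega\subset Z_K$ and a $K$-morphism $e:\Omega\to\P^k_K$ such that every constant point $z\in\Omega$ satisfies
$$e(z)\in[V^\circ]\qquad\text{and}\qquad\rho(e(z))=z.$$
\end{prop}

\begin{proof}
If $\rho([u])=\rho([v])$, the coordinates of $u\wedge v$ are sections of $2N\M$ vanishing at the nodes. Hence $u\wedge v=0$, that is, $[u]=[v]$.

For $z=(z_1,\dots,z_m)\in Z$, consider the linear system
$$u(t_i)\wedge z_i=0\qquad(1\leq i\leq m)$$
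in the unknown $u\in V$. Its solutions form a vector bundle over a dense open set $U\subset Z$, and we may assume that the irreducible components of $U$ are disjoint. Each component contains a point $\rho([u])$ with $u\in V^\circ$. Extend this solution $u$ to a local section of the bundle. After shrinking $U$, we obtain a morphism $\sigma:U\to V^\circ$ with $\rho([\sigma(z)])=z$.

Since $V\subset K^{k+1}$, we can view $\sigma$ as a tuple of $k+1$ regular functions on $U_K$. The open set $\Omega$ where they do not all vanish contains $U(\C)$, and we take $e:=[\sigma]$.
\end{proof}

The second proposition says that invariant subvarieties do not move.

\begin{prop}\label{rigidity}
Let $g$ be an endomorphism of a complex projective variety $Q$ such that $g^*H\cong dH$, with $H$ very ample and $d\geq2$. Every closed set $W\subset Q_K$ of pure dimension such that $g(W)\subset W$ is constant.
\end{prop}

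\begin{proof}
Let $n:=\dim W$. Since $g$ is finite, it maps components of $W$ onto components. Thus any component $W'$ has a periodic image $g^l(W')$. If this image is a constant set $Y_K$, then $W'$ is a component of $(g^{-l}(Y))_K$ for dimension reasons, so it is constant too. Replacing $g$ by an iterate, we may therefore assume that $W$ is irreducible and $g(W)=W$.

Let $\W\subset Q\times\B$ be the closure of $W$, which has dimension $n+b$, and let $Y$ be its image in $Q$. The map $g\times\mathrm{id}$ restricts to a finite self-map of $\W$, of some degree $\nu$. By the projection formula, the numbers
$$a_j:=H^j\cdot\M^{n+b-j}\cdot\W\qquad\text{satisfy}\qquad d^ja_j=\nu a_j .$$
Hence at most one of them is nonzero. But $a_n>0$, since it is $\deg\B$ times the degree of a general fiber of $\W\to\B$. Likewise $a_{\dim Y}>0$, since it is $\deg Y$ times the degree of a general fiber of $\W\to Y$. So $\dim Y=n$, and $\W=Y\times\B$.
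\end{proof}

\section{Proofs of Theorem \ref{theorem} and Corollary \ref{corollary}}\label{section proof}

\begin{proof}[Proof of Theorem \ref{theorem} (1)]
Let $F:K^{k+1}\to K^{k+1}$ be a homogeneous lift of $f$. For $n\geq0$, set
$$S_n:=\{u\in V\mid F^n(u)\wedge v=0\text{ for some nonzero }v\in V\}.$$
A nonzero $u$ lies in $S_n$ exactly when $f^n([u])\in[V]$. Expanded in a $\C$-basis of $K$, the equation $F^n(u)\wedge v=0$ defines a closed subset of the complex variety $V\times\P(V)$. Its projection $S_n$ is therefore closed in $V$. By Noetherianity, there is $r$ such that
$$\bigcap_{n\geq0}S_n=S_0\cap\dots\cap S_r .$$
Suppose that $\hat h_f(x)<\varepsilon:=d^{-r}$. By Proposition \ref{coordinates}, the points $x,f(x),\dots,f^r(x)$ lie in $[V]$. By the choice of $r$, the whole orbit of $x$ lies in $[V]$. So $x$ is stable, by Proposition \ref{coordinates} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem} (2)]
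Put $X:=\P^k_K$. In the first two steps we use only that $X\subset\P^k_K$ is closed and irreducible, that $f(X)=X$, and that the stable $K$-points of $X$ are dense in it.

\medskip
\noindent{\em Step 1. A constant system dominates $(X,f)$.}
Choose a countable dense set $\Sigma\subset X(K)$ of stable points such that $f(\Sigma)\subset\Sigma$. This is possible because, in each degree, finitely many stable points of $X(K)$ impose the same conditions on forms as all of them do; we take these points and their forward orbits.

By Proposition \ref{coordinates}, each $x\in\Sigma$ equals $[u_x]$ for some $u_x\in V$. Since $\C$ is uncountable, the parameters $t\in\Lambda$ at which no $u_x$ vanishes are dense. Choose interpolation nodes $t_1,\dots,t_m$ among them. Then $\Sigma\subset[V^\circ]$, and on $\Sigma$ we have
$$\rho\circ f=g\circ\rho,\qquad\text{where }g:=f_{t_1}\times\dots\times f_{t_m}:P\to P.$$

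The closure of $\{(\rho(x),x)\mid x\in\Sigma\}$ in $P_K\times X$ dominates $X$, and the finite map $g\times f$ sends it into itself. Among its components that dominate $X$, keep those of the largest dimension $n$, and call their union $\Gamma$. Then $g\times f$ sends $\Gamma$ into itself. Remove from $\Sigma$ the points $x$ with $(\rho(x),x)\notin\Gamma$. The remaining pairs are dense in $\Gamma$, and we still have $f(\Sigma)\subset\Sigma$.

Let $Z$, $\Omega$ and $e$ be given by Proposition \ref{interpolation} for this set $\Sigma$, and note that $g(Z)\subset Z$. As $\rho$ is injective, $e(\rho(x))=x$ for every $x\in\Sigma$ with $\rho(x)\in\Omega$. The corresponding pairs $(\rho(x),x)$ are dense both in the graph of $e$ and in the part of $\Gamma$ above $\Omega$, so these two closed subsets of $\Omega\times\P^k_K$ coincide. It follows that $Z$ has pure dimension $n$, that $e$ maps each component of $\Omega$ dominantly to $X$, and that
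\begin{equation}\label{semiconjugacy}
e\circ g=f\circ e
\end{equation}
on $\Omega\cap g^{-1}(\Omega)$. This open set is dense in $Z_K$, because the finite map $g$ sends components of $Z$ onto components.

\medskip
\noindent{\em Step 2. The map $e$ is birational.}
Let $E$ be the generic fiber of $e:\Omega\to X$. It is reduced, of pure dimension $n-\dim X$ over $K(X)$. Let $W$ be the closure of $E\times_{K(X)}E$ in $(P\times P)_K$. In other words, $W$ is the closure of the union of those components of
$$\{(z,z')\in\Omega\times\Omega\mid e(z)=e(z')\}$$
that dominate $X$. It has pure dimension $2n-\dim X$. If $(z,z')$ is a generic point of $W$, then $z$ and $z'$ are generic points of $\Omega$. By \eqref{semiconjugacy}, $e(g(z))=e(g(z'))$, and this point is again generic in $X$. Hence $g\times g$ sends $W$ into itself.

Now $g\times g$ pulls $\O(1,\dots,1)$ back to $\O(d,\dots,d)$, so $W$ is constant by Proposition \ref{rigidity}. The constant points $(z,z')$ of $W\cap(\Omega\times\Omega)$ are therefore dense in $W$. Each of them satisfies
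$$z=\rho(e(z))=\rho(e(z'))=z'.$$
Thus $W$ lies in the diagonal, which means that $E$ has a single geometric point. Since the characteristic is zero, $Z$ is irreducible and $e:Z_K\dashrightarrow X$ is birational.

For $X=\P^k_K$ and all $t$ in a dense open subset of $\Lambda$, the map $e$ specializes to a birational map $e_t:Z\dashrightarrow\P^k_\C$ with $f_t=e_t\circ g\circ e_t^{-1}$. So $f$ is birationally isotrivial over that subset. The last step serves only to reach every $t\in\Lambda$ and to make the conjugacy linear.

\medskip
\noindent{\em Step 3. The conjugacy is linear.}
Fix a general $t_0\in\Lambda$ and put $\phi:=e\circ e_{t_0}^{-1}$. This birational self-map of $\P^k_K$ satisfies $f\circ\phi=\phi\circ f_{t_0}$ and specializes to the identity at $t_0$. Let $G:\C^{k+1}\to\C^{k+1}$ be a homogeneous lift of $f_{t_0}$.

Let $t\in\Lambda$ be arbitrary, let $(R,\m)$ be the local ring of $\B$ at $t$, and let $T=(T_0,\dots,T_k)$ be variables. The ring $R[T]$ is factorial. Lift $f$ to a tuple $F$ of forms in $R[T]$ that vanishes only on the zero section of $\A^{k+1}_R$. Lift $\phi$ to a tuple $\Phi$ of forms in $R[T]$ without common factor, so that its zero locus $I\subset\A^{k+1}_R$ has codimension at least two. The zero loci of $F\circ\Phi$ and $\Phi\circ G$ are $I$ and $G^{-1}(I)$, and $G$ is finite. Hence neither tuple has a common factor. As they lift the same map,
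\begin{equation}\label{lift}
F\circ\Phi=\lambda\,\Phi\circ G\qquad\text{for some }\lambda\in R^\times.
\end{equation}

Write $\Phi_t$ for the reduction of $\Phi$ modulo $\m$. We claim that, for $z\in\C^{k+1}$,
\begin{equation}\label{zeros}
\Phi_t(z)=0\quad\Longrightarrow\quad\Phi(z)=0\ \text{ in }R^{k+1}.
\end{equation}
Otherwise, \eqref{lift} shows by induction on $j$ that $\Phi(G^j(z))$ is nonzero and has its entries in $\m^{d^j}$. These entries lie in the $\C$-span of the coefficients of $\Phi$. This space has finite dimension and $\bigcap_i\m^i=0$, so it meets $\m^{d^j}$ trivially for large $j$. This contradiction proves the claim.

First take $t=t_0$. Then $\Phi_{t_0}=q\cdot(T_0,\dots,T_k)$ for a complex form $q$ of degree $\deg\phi-1$. If $\deg\phi>1$, let $q_1$ be an irreducible form dividing $q$. By \eqref{zeros}, $\Phi$ vanishes at all complex zeros of $q_1$, so $q_1$ is a common factor of its entries. This is impossible, hence $\phi\in\mathrm{PGL}_{k+1}(K)$.

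Now take any $t\in\Lambda$. The lift $\Phi$ is a matrix that is invertible over $K$, so $\Phi_t$ is injective by \eqref{zeros}. Reducing \eqref{lift} modulo $\m$, we see that $\Phi_t$ conjugates $f_{t_0}$ to $f_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
By Theorem \ref{theorem} (1), for small $\varepsilon$ the set in question consists of the stable $K$-points. By (2), it is not dense. These points are dense in each component $X$ of their closure, and $\hat h_{f^l}=\hat h_f$. So Steps 1 and 2 apply to $(X,f^l)$.
\end{proof}

\end{document}
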